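\documentclass[onecolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Fermionization, Crystallization and Pairing in Trapped\\ Rashba Spin-Orbit Coupled Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ two-component bosons with Rashba coupling $\lambda$ and contact repulsion $g$ in the lowest generalized Landau level of a two-dimensional harmonic trap. We derive the ground state phase diagram rigorously, for every fixed $N$, as $\lambda\to\infty$. For two bosons, the angular momentum jumps from zero to an odd integer of order $\lambda^{1/2}(\ln\lambda)^{1/4}$ at a coupling of order $\sqrt{\ln\lambda}/\lambda$, and we find both constants. The states with angular momentum $n+1/2$ per particle, seen numerically for $n\le3$, thus occur with unbounded $n$, but they are not condensates. For larger $N$, increasing repulsion first fermionizes the gas and then crystallizes the directions of the momenta. For even $N$ this crystal has zero angular momentum, and it gives way to a regular polygon of counter-propagating pairs. We obtain the exact leading energy in each of these regimes. For $N\ge3$ the energy finally saturates at the exact order $(\ln\lambda)^{3/2}/\lambda$.
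\end{abstract}
\maketitle

\section{Introduction}

Synthetic spin-orbit (SO) coupling \cite{Lin} allows the dispersion of cold atoms to be reshaped. Rashba coupling moves the minimum of the dispersion onto a ring in momentum space. In a harmonic trap, a large coupling $\lambda$ then produces almost flat bands, known as generalized Landau levels \cite{Li}. Even a weak repulsion matters in such a band. Mean-field theory predicts half-quantum vortices and skyrmion lattices \cite{Hu,Sinha}, while paired, fragmented and composite-fermion states have been proposed for the uniform gas \cite{Gopal,Zhou,Sed}.

Ramachandhran, Hu and Pu \cite{RHP} diagonalized the trapped problem numerically in the lowest generalized Landau level (LLL), at $\lambda=20$ and for up to eight bosons. For $N=2$ they found ground states with $J_z/N=n+1/2$, $n\le3$. For $N=8$ they found a strongly correlated regime with $J_z=0$. Later work supplied several parts of an explanation. Chen, Rabinovic, Anderson and Santos \cite{Chen} reduced the mean-field problem to the momentum ring. For spin-independent forces they obtained the potential $W$ of Eq.~(\ref{W}) below, and they patched its singularities numerically. Xu, Yu and Zhang \cite{Xu} diagonalized $N\le4$ bosons in a hard-wall disk. They extracted the leading logarithmic part of the interaction, and noted that it does not by itself determine the ground state. Further numerical results for two trapped bosons are given in Ref.~\cite{Mujal}. For electrons with Coulomb forces, Naseri, Zazunov and Egger \cite{Naseri} found a transition to a large orbital moment, using perturbation theory and numerics.

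In this manuscript, we solve the model of Ref.~\cite{RHP} asymptotically for every fixed $N$. Table~\ref{tab} shows the outcome for even $N\ge4$. The main step is to control the interaction at the singularities of $W$, where two momenta are opposite or equal. A counter-propagating pair can escape the repulsion at a cost of order $(\ln\lambda)^{1/2}/\lambda$, whereas a co-propagating pair must pay order $(\ln\lambda)^{3/2}/\lambda$. To our knowledge, these two scales, the sharp pairing transitions and the paired crystal have not been obtained before.

\begin{table}[h]
\begin{tabular}{lll}
\hline
coupling & ground state & energy\\ \hline
$g\asymp 1/(\lambda^2\ell)$ & ring gas with two contact terms & $\asymp\lambda^{-2}$\\
$1/(\lambda^2\ell)\ll g\ll\lambda^{-2}$ & fermionized gas & $\sim N(N^2-1)/(6\lambda^2)$\\
$\lambda^{-2}\ll g\ll\ell^{1/2}/\lambda$ & crystal of directions, $J_z=0$ & $\sim g\,e_0$\\
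$\ell^{1/2}/\lambda\ll g\ll\ell^{3/2}/\lambda$\quad & regular polygon of pairs & $\sim g\,e_{N/2}$\\
$\ell^{3/2}/\lambda\ll g\le1$ & collinear momenta & $\asymp\ell^{3/2}/\lambda$\\ \hline
\end{tabular}
\caption{Regimes for even $N\ge4$, with $\ell=\ln\lambda$. The constants $e_p$ are defined in Eq.~(\ref{ep}), and $e_{N/2}$ is evaluated in Eq.~(\ref{polygon}).}
\label{tab}
\end{table}

In Sec.~\ref{theory}, we define the model, represent it on the momentum ring, and prove the estimates that we need. In Sec.~\ref{results}, we apply them first to $N=2$ and then to arbitrary $N$. We conclude in Sec.~\ref{concl}.

\section{Theoretical Framework}
\label{theory}

\subsection{System under study}

In trap units, the single-particle Hamiltonian is
\[
h=\tfrac12({\bf p}^2+r^2)+\lambda(\sigma_xp_y-\sigma_yp_x).
\]
It conserves the angular momentum $j\in\mathbb Z+\frac12$. The LLL consists of the lowest eigenfunction $\phi_j$, with energy $\epsilon_j$, in each sector. We keep all orbitals with $|j|\le A\lambda$, where $A>0$ is an arbitrary constant. By Lemma~\ref{single}, the retained band has width $A^2/2$, so it may extend past the Landau gap. No asymptotic formula below depends on $A$. The Hamiltonian of $N\ge2$ bosons in these orbitals is
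\begin{equation}
H=\sum_a\Big(h_a-\frac{1-\lambda^2}{2}\Big)+g\sum_{a<b}V_{ab}.
\end{equation}
Here $V_{ab}$ is the projection of $\Gamma\,\delta({\bf r}_a-{\bf r}_b)$, with $\Gamma=1$ for equal spins and $\Gamma=\eta=g_{\uparrow\downarrow}/g\ge0$ for opposite spins.

We denote the ground state energy by $E$. Ground states are normalized and chosen with definite total angular momentum $J_z$. Their one-body density matrix is then diagonal in $j$, with occupations $O_j$.

We fix $N,\eta,A$, let $\lambda\to\infty$, and allow any $g=g(\lambda)\in[0,1]$. We write $\ell=\ln\lambda$. The relations $a\sim b$, $a\ll b$ and $a\asymp b$ mean that $a/b$ tends to one, tends to zero, or stays between positive constants. Constants $C,c>0$ do not depend on $\lambda$ or $g$. A quantity is $O(\lambda^{-\infty})$ if it decays faster than every power of $\lambda$.

\subsection{Single-particle solutions}

Let ${\bf n}(\theta)=(\cos\theta,\sin\theta)$. The lower helicity spinor for momenta along ${\bf n}$ is $\chi=(e^{-i\theta/2},ie^{i\theta/2})^T/\sqrt2$. Put $\xi_j=e^{ij\theta}/\sqrt{2\pi}$ and
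\[
(\cE f)({\bf r})=c_\lambda e^{-r^2/2}\int_0^{2\pi}e^{i\lambda{\bf n}\cdot{\bf r}}\chi f\,d\theta,\qquad c_\lambda^4=\frac{\lambda^2}{4\pi^3}.
\]
The approximation $\phi_j\approx\cE\xi_j$ is well known \cite{Li,Chen}, but we need error bounds for it. We use the weight $w({\bf k})=[1+(k-\lambda)^2]^{1/2}$ and, for integer $m$, the functions
\[
B_m(z)=\sqrt{2\pi z}\,e^{-z}I_m(z)=\sqrt{\frac z{2\pi}}\int_{-\pi}^{\pi}e^{-z(1-\cos\alpha)}e^{im\alpha}d\alpha .
\]
The kernel in this integral differs from a normalized Gaussian by $O(1/z)$ in $L^1$. Hence, uniformly in $m$,
\begin{equation}
0<B_m(z)\le C\min(1,\sqrt z),\qquad |B_m(z)-e^{-m^2/2z}|\le C/z .
\label{B}
\end{equation}

\begin{lemma}\label{single}
Uniformly for $|j|\le A\lambda$, and with a suitable choice of phases,
\[
\epsilon_j=\frac{1-\lambda^2}2+\frac{j^2}{2\lambda^2}\big[1+O(\lambda^{-1})\big],\qquad
\phi_j=e^{j^2/2\lambda^2}\cE\xi_j+r_j,\qquad \|w\hat r_j\|\le \frac{C|j|}{\lambda^2}.
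\]
\end{lemma}

\begin{proof}
Write $\hat\phi=k^{-1/2}\xi_j(u\chi+v\sigma_z\chi)$. On $(u,v)$, the operator $h+\lambda^2/2$ is
\[
-\frac12\partial_k^2+\frac12\begin{pmatrix}(k-\lambda)^2&0\\0&(k+\lambda)^2\end{pmatrix}+\frac1{2k^2}\begin{pmatrix}j^2&-j\\-j&j^2\end{pmatrix}.
\]
It is at least $(k-\lambda)^2/2$, because the trap is nonnegative. Let $u_0=\pi^{-1/4}e^{-(k-\lambda)^2/2}$, cut off smoothly near $k=\lambda/4$, and let $e=\frac12+j^2/2\lambda^2$. As an eigenvector with eigenvalue $e$, the vector $(u_0,0)$ has residual $O(|j|/\lambda^2)$. Its mean energy is $e+O(j^2/\lambda^3)$.

Localize smoothly to $k\le\lambda/2$ and $k\ge\lambda/4$, at a cost $O(\lambda^{-2})$. In the first region the energy is at least $\lambda^2/8$. In the second, the off-diagonal term is $O(1/\lambda)$, and the inequality $k^{-2}\ge\lambda^{-2}-2(k-\lambda)\lambda^{-3}$ leaves a shifted oscillator. So the second eigenvalue is at least $e+1-o(1)$. Temple's inequality now gives $\epsilon_j$. The gap also shows that the eigenvector is within $O(|j|/\lambda^2)$ of $(u_0,0)$ in the graph norm, and hence in the $w$-weighted norm.

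Finally, the two spin components of $\widehat{\cE\xi_j}$ are those of $k^{-1/2}u_0\xi_j\chi$, without the cutoff, multiplied by $B_{j\mp1/2}(k\lambda)$. By Eq.~(\ref{B}), these factors equal $e^{-j^2/2\lambda^2}+O(w|j|/\lambda^2)$ for $k\ge\lambda/2$. Smaller $k$ contribute $O(\lambda^{-\infty})$.
\end{proof}

\subsection{Interacting few-body problem on the momentum ring}

We identify $\phi_j$ with $\xi_j$. A state becomes a symmetric function $F(\theta_1,\dots,\theta_N)$ of the momentum directions, antiperiodic in each variable. We call $F$ \emph{projected} if it contains only modes $|j_a|\le A\lambda$. The one-body part of $H$ is $[1+O(1/\lambda)]T$, where
\[
T[F]=\frac1{2\lambda^2}\int|\nabla F|^2 .
\]
Since $|j|\ge\frac12$, we have $\|F\|_{H^1}^2\le C\lambda^2T[F]$. The interaction energy is $g\binom N2V[F]$, where $V[F]=\|\cC F\|^2$ and $\cC F$ is $\Gamma^{1/2}$ times the wavefunction at ${\bf r}_1={\bf r}_2$. The angles $\theta_3,\dots,\theta_N$ are spectators. We suppress them, so that absolute values include their $L^2$ norm. All two-body estimates require symmetry only in $\theta_1,\theta_2$.

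Define $\cC_0$ and $U[F]=\|\cC_0F\|^2$ in the same way, with $\cE\xi_j$ in place of $\phi_j$. For projected $F$, let $F^\sharp=e^{(j_1^2+j_2^2)/2\lambda^2}F$. Then $\|F^\sharp-F\|^2+T[F^\sharp]\le CT[F]$, and
\begin{equation}
\|\cC F-\cC_0F^\sharp\|\le C\lambda^{-1/2}T[F]^{1/2}.
\label{compare}
\end{equation}
Indeed, by Lemma~\ref{single} the two wavefunctions differ by $O(\lambda^{-1}T^{1/2})$ in the norm with weight $w({\bf k}_1)w({\bf k}_2)$. By the Cauchy--Schwarz inequality, restriction to ${\bf r}_1={\bf r}_2$ at total momentum ${\bf K}$ multiplies the squared norm by at most
\[
\int w({\bf k})^{-2}w({\bf K}-{\bf k})^{-2}d^2k\le\int w^{-4}\le C\lambda .
\]
In an annulus $\delta\le K/\lambda\le2-\delta$ the two rings cross transversally, and the integral on the left is $O_\delta(1)$. On such an annulus, the factor $\lambda^{-1/2}$ in Eq.~(\ref{compare}) therefore improves to $\lambda^{-1}$.

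To turn functions into projected states, we use the multiplier
\[
Q=\prod_a e^{-j_a^2/2\lambda^2}q(j_a/\lambda),
\]
where $q\in C_c^\infty(-A,A)$, $0\le q\le1$, and $q=1$ near $0$. It satisfies $0\le1-Q\le CT$. Suppose that $F$ is symmetric and normalized, that $T[F]\to0$, and that its modes with some $|j_a|>\lambda^{2/3}$ have norm $O(\lambda^{-\infty})$. Applying Eq.~(\ref{compare}) to $QF$ gives
\begin{equation}
E\le[1+o(1)]\Big(T[F]+g\tbinom N2U[F]\Big).
\label{trial}
\end{equation}

The form $U$ is explicit. Put $\theta=\theta_1-\theta_2$ and $\Theta=(\theta_1+\theta_2)/2$. In the triplet basis,
\[
\cC_0F=c_\lambda^2e^{-r^2}\cA,\qquad
\cA({\bf r})=\iint e^{i\lambda({\bf n}_1+{\bf n}_2)\cdot{\bf r}}SF\,d\theta_1d\theta_2,\qquad
S=\Big(\frac{e^{-i\Theta}}2,\ i\sqrt{\frac\eta2}\cos\frac\theta2,\ -\frac{e^{i\Theta}}2\Big).
\]
The total momentum $\lambda({\bf n}_1+{\bf n}_2)$ has length $K_\theta=2\lambda|\cos(\theta/2)|$. The map from angles to total momentum is two-to-one, with Jacobian $\lambda^2|\sin\theta|$. Plancherel's theorem gives
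\begin{equation}
U[F]\le c_\lambda^4\int|\cA|^2=\int W(\theta)|F|^2,\qquad
W(\theta)=\frac{1+\eta\cos^2(\theta/2)}{\pi|\sin\theta|}=\frac{|\tan\frac\theta2|+(1+\eta)|\cot\frac\theta2|}{2\pi}.
\label{W}
\end{equation}
This change of variables is classical in Fourier restriction theory \cite{Feff}. We call the sets $\theta_{ab}=\theta_a-\theta_b\in\pi\mathbb Z$ the \emph{walls}.

Near the walls we also need the pair angular momentum $J=j_1+j_2$. Write $F=(4\pi)^{-1/2}\sum_Je^{iJ\Theta}f_J(\theta)$, with $f_J$ even. The norm and the kinetic energy of the pair are
\begin{equation}
\|F\|^2=\sum_J\int_0^\pi|f_J|^2,\qquad T_{12}[F]=\frac1{\lambda^2}\sum_J\int_0^\pi\Big(\frac{J^2}4|f_J|^2+|f_J'|^2\Big).
\end{equation}
Antiperiodicity gives $f_J(\pi+s)=-(-1)^Jf_J(\pi-s)$. In particular,
\begin{equation}
f_J(\pi)=0\quad\text{for even }J.
\label{node}
\end{equation}
Let $\cJ_m$ denote the Bessel function, and put $s_{\pm1}=\frac12$, $s_0=\sqrt{\eta/2}\cos(\theta/2)$. Integration over $\Theta$ yields
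\begin{equation}
U[F]=\frac{2\lambda^2}\pi\sum_{J}\sum_{\sigma=0,\pm1}\int_0^\infty r\,dr\,e^{-2r^2}\Big|\int_0^\pi\cJ_{J+\sigma}(K_\theta r)s_\sigma f_J\,d\theta\Big|^2 .
\label{bessel}
\end{equation}
With $G(x)=(4\pi)^{-1/2}e^{-x^2/4}$, Weber's integral \cite{Watson} reads
\[
\int_0^\infty r\,dr\,e^{-r^2}\cJ_m(Kr)\cJ_m(K'r)=\frac{G(K-K')B_m(KK'/2)}{\sqrt{KK'}}.
\]
We keep only $\sigma=1$ and use the unitarity of the Hankel transform to obtain
\begin{equation}
U[F]\ge\frac{\lambda^2}{2\pi}\sum_J\int_0^\infty|y_J(K)|^2dK,\qquad
y_J(K)=\int_0^\pi G(K-K_\theta)B_{J+1}(KK_\theta/2)K_\theta^{-1/2}f_J(\theta)\,d\theta .
\label{y}
\end{equation}

\subsection{Analysis techniques}

A boson with direction $\theta$ and angular momentum $j$ may be pictured as a needle of unit length, displaced by $j/\lambda$ from the trap center. Then $W$ is the overlap of two needles that cross near the center. Nearly collinear needles can instead cross far outside the cloud. The following estimates make this picture quantitative.

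\subsubsection{Pairs away from the walls}

\begin{lemma}\label{away}
Let $F_1$ be supported at a fixed distance $\delta>0$ from $\theta_{12}\in\pi\mathbb Z$, let $F_2$ be projected, and put $T_i=T[F_i]$. Then
\[
\Big|\langle\cC QF_1,\cC F_2\rangle-\int W\bar F_1F_2\Big|\le C_\delta T_1^{1/2}\big(T_2^{1/2}+\lambda^{-1/2}V[F_2]^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Put $\tilde F_1=(QF_1)^\sharp$ and $\tilde F_2=F_2^\sharp$. Since $q$ is smooth, $\tilde F_1$ is supported at distance $\delta/2$ from these walls, up to $O(\lambda^{-\infty})\|F_1\|$. Choose a smooth even $\rho(\theta)$ that vanishes within $\delta/4$ of them and equals one beyond $\delta/3$. The total momenta in $\tilde F_1$ and $(1-\rho)\tilde F_2$ differ by at least $c_\delta\lambda$, so their cross term in $U$ is negligible.

For $\tilde F_1$ and $\rho\tilde F_2$, use the identity in Eq.~(\ref{W}) and $1-e^{-2r^2}\le2r^2$. Multiplication by ${\bf r}$ is differentiation in total momentum, which away from the walls is $O(1/\lambda)$ times differentiation in the angles. Thus
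\[
\Big|\langle\cC_0\tilde F_1,\cC_0\tilde F_2\rangle-\int\rho W\,\overline{\tilde F_1}\tilde F_2\Big|\le C_\delta\lambda^{-2}\|F_1\|_{H^1}\|F_2\|_{H^1}\le C_\delta(T_1T_2)^{1/2}.
\]
Removing the tildes in the integral costs the same order, because the multipliers differ from the identity by $O(\lambda^{-2})$ as maps from $H^1$ to $H^{-1}$.

It remains to bound $\langle\cC QF_1-\cC_0\tilde F_1,\cC F_2\rangle$ and $\langle\cC_0\tilde F_1,\cC F_2-\cC_0\tilde F_2\rangle$. Equation~(\ref{compare}) bounds the first. In the second, $\cC_0\tilde F_1$ has norm $O(\lambda T_1^{1/2})$ and lies, up to a negligible tail, in an annulus where the improved form of Eq.~(\ref{compare}) holds.
\end{proof}

We use two consequences. Taking $F_2=QF_1$, with $\|F_1\|,T_1\le1$, gives
\begin{equation}
V[QF_1]=\int W|F_1|^2+O_\delta(T_1+\lambda^{-1/2}T_1^{1/2}).
\label{Vup}
\end{equation}
Next, let $F$ be projected and normalized, with $T[F]\to0$ and $V[F]$ bounded. For any fixed smooth even $0\le\rho(\theta)\le1$ vanishing near $\pi\mathbb Z$,
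\begin{equation}
V[F]\ge2\,{\rm Re}\langle\cC Q\rho F,\cC F\rangle-V[Q\rho F]=\int(2\rho-\rho^2)W|F|^2+o(1).
\label{Vlow}
\end{equation}

\subsubsection{Pairs near the walls}

Closer to the walls, $W$ is reduced by the factor $e^{-2J^2/K_\theta^2}$.

\begin{lemma}\label{near}
Let $\Omega$ be a set of points $(J,\theta)$ with $\lambda^{-2/5}\le\theta<\pi$, $K_\theta\ge\lambda^{2/5}$ and $J^2\le\frac34\ell K_\theta^2$. Then
\[
\|1_\Omega F\|^2\le C\sup_\Omega\big(e^{2J^2/K_\theta^2}\sin\theta\big)\,U[F]+C\lambda^{4/5}T[F].
\]
\end{lemma}

\begin{proof}
For $K=K_\theta$, the number $y_J(K)$ is the integral of $f_J(\theta')$ against a positive kernel. Points with $|K_{\theta'}-K|>\ell$ contribute $O(\lambda^{-\infty})$ to the mass of this kernel. At the other points, $K_{\theta'}\sim K$, $\theta'\sim\theta$ and $|K_{\theta'}-K|\asymp\lambda\theta|\theta'-\theta|$. There we also have $B_{J+1}\sim e^{-J^2/K^2}$, since the error in Eq.~(\ref{B}) is $O(\lambda^{-4/5})$ while $e^{-J^2/K^2}\ge\lambda^{-3/4}$.

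The kernel therefore has mass $m\asymp e^{-J^2/K^2}K^{-1/2}/(\lambda\theta)$, and the mean of $|\theta'-\theta|$ is $O(1/\lambda\theta)$. If ${\cal M}$ is the Hardy--Littlewood maximal operator, this gives
\[
|f_J(\theta)|\le\frac{|y_J(K_\theta)|}m+\frac C{\lambda\theta}({\cal M}|f_J'|)(\theta).
\]
Square and integrate, using $|dK|\asymp\lambda\theta\,d\theta$ and $\theta K\asymp\lambda\sin\theta$. Equation~(\ref{y}) and the boundedness of ${\cal M}$ on $L^2$ finish the proof.
\end{proof}

\subsubsection{Co-propagating pairs}

At $\theta=0$ the total momentum is stationary, and the local argument fails. We use analyticity instead.

\begin{lemma}\label{co}
For $0<\delta\le1$,
\[
\int_{|\theta_{12}|\le\delta}|F|^2\le C(\delta+\lambda^{-1/4})U[F]+C\ell^{-3/2}\big(\|F\|^2+\lambda T[F]\big).
\]
\end{lemma}

\begin{proof}
Sectors with $|J|>\lambda^{3/5}$ have weight at most $4\lambda^{4/5}T[F]$. In the other sectors, Lemma~\ref{near} covers $\lambda^{-2/5}\le\theta\le\delta$. It remains to treat $\theta\le\lambda^{-2/5}$ in one such sector, whose index we drop.

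Set $u=2\sqrt\lambda\sin(\theta/4)$, so that $K_\theta=2\lambda-u^2$. Let $\varphi(u)=\lambda^{-1/4}\cos(\theta/2)f(\theta)$, extended by zero to all $u\ge0$. Then $\|\varphi\|\le C\|f\|$ and $\|\varphi'\|^2\le C\lambda^{-1}\|f\|_{H^1}^2$. Define
\[
z(x)=\int_0^\infty G(x-u^2)\varphi(u)\,du .
\]
For $|x|\le\lambda^{1/4}$, only $u^2\le2\lambda^{1/4}$ matters. There $B_{J+1}$, $K_\theta/2\lambda$ and $\frac12\sqrt\lambda\,d\theta/du$ all equal $1+O(\lambda^{-3/4})$. Hence $y(2\lambda-x)=\sqrt2\lambda^{-3/4}[z(x)+O(\lambda^{-3/4})\|f\|]$, and
\begin{equation}
\int_{|x|\le\lambda^{1/4}}|z|^2\le C\lambda^{3/2}\|y\|^2+C\lambda^{-5/4}\|f\|^2 .
\label{z}
\end{equation}

We now recover $\varphi$ from $z$. Put $R=\lambda^{1/5}$ and
\[
\beta(x)=\int_0^R(1-v/R)e^{-(x-v)^2/8}dv,\qquad
\beta'(x)=e^{-x^2/8}-\frac1R\int_0^Re^{-(x-v)^2/8}dv .
\]
The function $\beta(u^2)$ and its $u$-derivative are uniformly bounded. Moreover $\beta(u^2)\ge c$ for $\theta\le\lambda^{-2/5}$, where $u^2\le R/4$. By Plancherel's theorem, it suffices to bound the $L^2$ norm of
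\[
b(\omega)=\int_0^\infty\beta(u^2)\varphi(u)\cos(\omega u)\,du .
\]
The function $\Phi(\zeta)=\beta(\zeta)\cos(\omega\sqrt\zeta)$ is entire. For $v\ge0$,
\[
\omega|{\rm Im}\sqrt\zeta|\le\omega|\zeta-v|^{1/2}\le\tfrac1{16}|\zeta-v|^2+C\omega^{4/3},
\]
and therefore
\[
|\Phi(x+is)|\le e^{C\omega^{4/3}}e^{3s^2/16}\int_0^Re^{-(x-v)^2/16}dv .
\]
So $\psi(x)=\int G(s)\Phi(x+is)\,ds$ converges. It satisfies $\|\psi\|^2\le CRe^{C\omega^{4/3}}$ and has Gaussian decay outside $[0,R]$. The mean value property of $\Phi$ gives $G*\psi=\Phi$, and thus $b(\omega)=\int\psi z\,dx$.

Choose $\omega_0=c\,\ell^{3/4}$ with $c$ so small that $\omega_0e^{C\omega_0^{4/3}}\le\lambda^{1/20}$. By Eq.~(\ref{z}), and since $|z|\le C\|f\|$ everywhere,
\[
\int_0^{\omega_0}|b|^2\le C\lambda^{7/4}\|y\|^2+C\lambda^{-1}\|f\|^2 .
\]
The higher frequencies obey $\int_{\omega_0}^\infty|b|^2\le C\omega_0^{-2}(\|\varphi\|^2+\|\varphi'\|^2)$. Sum over $J$ and use Eq.~(\ref{y}).
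\end{proof}

\subsubsection{Trial states}

Consider a configuration of $N$ distinct points on the circle. Let $p$ be its number of antipodal pairs, and let $\cW$ be the sum of $W(\theta_{ab})$ over all pairs that are \emph{not} antipodal. Define
\begin{equation}
e_p=\min\{\cW:\ \text{exactly $p$ pairs are antipodal}\},\qquad 0\le p\le N/2 .
\label{ep}
\end{equation}
The function $W$ is strictly convex between the walls and diverges at them. Each minimum is therefore attained, at finitely many configurations up to rotation. The energy and angular momentum of a counter-propagating pair will be
\begin{equation}
\Delta=\frac\pi\lambda\sqrt{\frac L8},\qquad J_*=\sqrt{\pi\lambda}\Big(\frac L2\Big)^{1/4},\qquad\text{where}\quad L=\tfrac12\ln\lambda+\ln(1+g\lambda).
\label{Delta}
\end{equation}
Note that $J_*^2=2\lambda^2\Delta$ and $\ell/2\le L\le3\ell/2+o(1)$.

\begin{lemma}\label{upper}
(a) If $g\lambda^2\to\infty$, then $E\le[1+o(1)](p\Delta+ge_p)$ for each $p$. (b) For all $g\le1$, $E\le C\ell^{3/2}/\lambda$.
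\end{lemma}

\begin{proof}
(a) Fix a small $\eps>0$ and a minimizer $(\alpha_a)$ for $e_p$, with $\alpha_b=\alpha_a+\pi$ for its antipodal pairs. Let $\rho$ be a smooth bump of small fixed width. Choose a real $v\in C_c^\infty(-1,1)$ with $\|v'\|\le(1+\eps)\frac\pi2\|v\|$, and put $K_0=(1-\eps)J_*\sqrt{2/L}$. Take
\[
\prod_a\rho(\theta_a-\alpha_a)\prod_{{\rm pairs}\ (a,b)}e^{iJ_*(\theta_a+\theta_b)/2}\,v\Big(\frac{\lambda(\theta_b-\theta_a-\pi)}{K_0}\Big).
\]
Extend this function antiperiodically, symmetrize and normalize it, and call the result $F$. The permuted terms have disjoint supports. Each derivative costs at most $C\lambda^{1/2}\ell$, so Eq.~(\ref{trial}) applies. The kinetic energy is
\[
T[F]\le[1+O(\eps)]\,p\Big(\frac{J_*^2}{4\lambda^2}+\frac{\pi^2}{4K_0^2}\Big)+O(\lambda^{-2})=[1+O(\eps)]\,p\Delta+O(\lambda^{-2}).
\]

Split $F=F_{\rm pair}+F_{\rm far}$ according to whether particles $1$ and $2$ are partners. By Eq.~(\ref{W}), $\binom N2U[F_{\rm far}]\le(1+\eps)e_p$ if $\rho$ is narrow enough.

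In $F_{\rm pair}$ we have $K_\theta\le K_0$ and, up to $O(\lambda^{-\infty})$, $|J-J_*|\le\lambda^{1/4}$. Kapteyn's inequality \cite{Watson} implies $|\cJ_m(x)|\le e^{-c_\eps m}$ for $0\le x\le(1-\eps/4)m$. So in Eq.~(\ref{bessel}) an angle $\theta$ contributes negligibly unless $r\ge(1-\eps/2)J_*/K_\theta$. Because of the factor $e^{-2r^2}$, angles with $K_\theta\le K_0/\ell$ are negligible altogether. For the others $W\le C\lambda^{1/2}\ell^2$, and only radii with $2r^2\ge(1+\eps)L$ contribute. The identity in Eq.~(\ref{W}) now gives
\[
U[F_{\rm pair}]\le C\lambda^{1/2}\ell^2e^{-(1+\eps)L}=\frac{o(1)}{1+g\lambda}.
\]
Use the triangle inequality for $U^{1/2}$, and let $\eps\to0$.

(b) We place the bosons in parallel lanes, in the spirit of the anisotropic crystal of Berg, Rudner and Kivelson \cite{BRK}. Let $\Lambda=\lambda\sqrt\ell$ and $D=C_1\sqrt{\ell\Lambda}$. For half-integers $j_a=aD+O(1)$, put $f_a=e^{ij_a\theta+\Lambda(\cos\theta-1)}$. The Fourier coefficients $e^{-\Lambda}I_{j-j_a}(\Lambda)$ have width $\sqrt\Lambda\ll D$, so the normalized $f_a$ are asymptotically orthonormal. Their normalized symmetric product has $T=O(D^2/\lambda^2)=O(\ell^{3/2}/\lambda)$, and Eq.~(\ref{trial}) applies to it.

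In a component of $\cE f_a$, with $m=j_a\pm\frac12$, shift the contour by $\theta\to\theta+is$. For ${\bf r}=(x,y)$ with $r\le4\sqrt\ell$ and small $|s|$, the integrand is bounded by
\[
\exp\Big[\sqrt{(\Lambda\cosh s-\lambda y\sinh s)^2+(\lambda x\sinh s)^2}-\Lambda-ms\Big]\le e^{-(m+\lambda y)s+C\Lambda s^2}.
\]
Take $s=\pm\sqrt{\ell/\Lambda}$ and $C_1$ large. The bound is then below $\lambda^{-8}$ outside the strip $|j_a+\lambda y|<D/3$. For $r>4\sqrt\ell$, the Gaussian prefactor is below $\lambda^{-8}$. The strips are disjoint, and the normalizing factor of each orbital is $O(\lambda)$. Hence $U=O(\lambda^{-12})$.
\end{proof}

For $g\lambda^2\to\infty$, Lemma~\ref{upper} and Eq.~(\ref{compare}) show that ground states satisfy
\begin{equation}
T[F]\le C\min\Big(g,\frac{\ell^{3/2}}\lambda\Big),\qquad V[F]+U[F^\sharp]\le C\min\Big(1,\frac{\ell^{3/2}}{g\lambda}\Big).
\label{apriori}
\end{equation}

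\subsubsection{Matching lower bounds}

\begin{lemma}\label{lower}
Let $g\lambda^2\to\infty$ and $E\ll\ell^{3/2}/\lambda$. Let the ground state distributions $|F|^2$ converge weakly to $\mu$ along a sequence. Then the angles are $\mu$-almost surely distinct, and
\[
\liminf\tbinom N2V[F]\ge\int\cW\,d\mu,\qquad \liminf\frac{T[F]}\Delta\ge\int p\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\|F^\sharp-F\|\to0$, Lemma~\ref{co} gives $\mu(|\theta_{12}|<\delta)\le C\delta$. This proves the first claim. The bound on $V$ follows from Eq.~(\ref{Vlow}) on letting $\rho$ increase to one off the walls. We prove the bound on $T$ in three steps.

\emph{The forbidden region.} Fix $0<\eps<1/9$ and put $X=(1-\eps)\sqrt{L/2}$. Let $\Pi$ project onto $|J|\le XK_\theta$, $K_\theta\le\delta\lambda$. We claim that
\begin{equation}
\limsup\|\Pi F\|^2\le C\delta .
\label{forbid}
\end{equation}
The weight of $|J|>\lambda^{1/2}\ell$ is at most $4\lambda T/\ell^2=o(1)$. By the one-dimensional Sobolev inequality, the weight of $K_\theta<\lambda^{2/5}$ is at most $C\lambda^{2/5}T^{1/2}=o(1)$. On the rest we apply Lemma~\ref{near} to $F^\sharp$, using $\sin\theta\le K_\theta/\lambda$. Where $|J|\le K_\theta$, the supremum in that lemma is at most $e^2\delta$. Where $|J|>K_\theta$, it is at most
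\[
\ell\lambda^{-1/2}e^{(1-\eps)L}\le\ell\lambda^{-\eps/2}(1+g\lambda).
\]
Equation~(\ref{apriori}) now proves the claim.

\emph{A square well.} Define $\Pi'$ like $\Pi$, with $|J|+\lambda^{1/4}$ in place of $|J|$. Consider functions supported in $K_\theta\le\delta\lambda$, not necessarily symmetric, with $\theta$ on both sides of $\pi$. In the variables $x=|J|/J_*$ and $t=J_*(\theta-\pi)/\pi$,
\[
T_{12}=\frac\Delta2\Big(x^2-\frac4{\pi^2}\partial_t^2\Big).
\]
For $x\le3$, the projection $\Pi'$ is the indicator of $|t|\ge a$, with $a=x/(1-\eps)+o(1)$. The lowest level of $-\frac4{\pi^2}\partial_t^2+2M1_{|t|\ge a}$ decreases with $a$. As $M\to\infty$ it tends to $a^{-2}$, locally uniformly in $a>0$. Treating $x<\frac13$, $\frac13\le x\le3$ and $x>3$ separately, we find $M=M(\eps)$ such that, for large $\lambda$,
\begin{equation}
T_{12}+M\Delta\Pi'\ge\frac\Delta2\min\Big(6,\ x^2+\frac{1-3\eps}{x^2}\Big)\ge(1-3\eps)\Delta .
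\label{well}
\end{equation}
On functions that vanish at $t=0$, the term $(1-3\eps)/x^2$ may be multiplied by four.

\emph{Adding the pairs.} For each set $\mathfrak m$ of disjoint pairs, choose a compact set $Z_{\mathfrak m}$ of configurations with distinct angles whose antipodal pairs are exactly those of $\mathfrak m$. These sets are disjoint, and can be chosen to carry all but $\eps$ of $\mu$. Take smooth functions $0\le\zeta_{\mathfrak m}\le1$, independent of $\lambda$ and with disjoint supports. We require $\zeta_{\mathfrak m}=1$ on $Z_{\mathfrak m}$, and $K_{\theta_{ab}}<\delta\lambda$ on its support for all $(a,b)\in\mathfrak m$. Then
\[
\sum_{\mathfrak m}T[\zeta_{\mathfrak m}F]\le\big(T[F]^{1/2}+O(1/\lambda)\big)^2=T[F]+o(\Delta).
\]
For a pair in $\mathfrak m$, the operator $\Pi'\zeta_{\mathfrak m}(1-\Pi)$ involves only Fourier modes of $\zeta_{\mathfrak m}$ that change $J$ by more than $\lambda^{1/4}$. Hence $\|\Pi'\zeta_{\mathfrak m}F\|\le\|\Pi F\|+o(1)$. Applying Eq.~(\ref{well}) to each pair of $\mathfrak m$ gives
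\[
\liminf T[F]/\Delta\ge(1-3\eps)\sum_{\mathfrak m}|\mathfrak m|\,\mu(Z_{\mathfrak m})-CM\delta .
\]
Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\section{Results and Discussion}
\label{results}

We begin with two bosons, for which the pairing transition can be described in full. In the proofs we pass freely to subsequences along which $|F|^2$ and the relevant ratios of parameters converge.

\subsection{$N=2$}

Here $e_0=\min W=\sqrt{1+\eta}/\pi$ and $e_1=0$. The energies $ge_0$ and $\Delta$ cross, to leading order, at
\begin{equation}
g_c=\frac{\pi^2}{4\lambda}\sqrt{\frac{\ln\lambda}{1+\eta}} .
\label{gc}
\end{equation}

\begin{theorem}\label{two}
Let $N=2$.

(a) If $g\lambda^2\ell\to\infty$ and $\limsup g/g_c<1$, then $J_z=0$ for all large $\lambda$. If in addition $g\lambda^2\to\infty$, then $E\sim g\sqrt{1+\eta}/\pi$, and the angle between the momenta tends in probability to $2\arctan\sqrt{1+\eta}$.

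(b) If $\liminf g/g_c>1$, then $J_z$ is odd for all large $\lambda$, and
\[
E\sim\frac\pi\lambda\sqrt{\frac L8},\qquad |J_z|\sim\sqrt{\pi\lambda}\Big(\frac L2\Big)^{1/4}.
\]
The occupations approach a profile that does not depend on $g$ or $\eta$:
\begin{equation}
\sum_j\Big|O_j-\frac1{|J_z|}\,\frac{\sin^2\pi x_j}{\pi^2x_j^2(1-x_j)^2}\Big|\to0,\qquad x_j=\frac j{J_z}.
\label{profile}
\end{equation}
\end{theorem}

\begin{proof}
Part (a) is a special case of Theorems~\ref{weak} and \ref{many}(a,b) below. We prove (b), for which $\liminf ge_0/\Delta>1$. Lemma~\ref{upper} gives $E\le[1+o(1)]\Delta$. If $\nu=\mu(\theta_{12}=\pi)$ were less than one, Lemma~\ref{lower} would give
\[
\liminf E/\Delta\ge\nu+(1-\nu)\liminf ge_0/\Delta>1 .
\]
So $\nu=1$, and $E\sim T[F]\sim\Delta$.

Letting $\delta\to0$ in Eq.~(\ref{forbid}), we see that the whole region $|J|\le XK_\theta$ has weight $o(1)$. A fixed cutoff near $\theta=\pi$ changes $F$ by $o(1)$ and raises $T$ by at most $o(\Delta)$. Since $J=J_z$ has a definite value, Eq.~(\ref{well}) gives
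\[
x^2+(1-3\eps)x^{-2}\le2+o(1)\qquad\text{for every }\eps .
\]
Hence $x=|J_z|/J_*\to1$. If $J_z$ were even, the node (\ref{node}) would multiply the second term by four, which is impossible.

As a normalized function of $t$, the cut-off $f_J$ satisfies $\limsup\|f_J'\|\le\pi/2$, and its weight concentrates on $[-1,1]$. Every limit thus lies in $H_0^1(-1,1)$ and attains the lowest Dirichlet eigenvalue. So $f_J\to\cos(\pi t/2)1_{|t|\le1}$ in $L^2$, up to a phase. For $J>0$, the amplitude of $j_1=J/2+k$ in this profile is, up to a sign, proportional to
\[
\int_{-\pi/J}^{\pi/J}\cos(Js/2)e^{-iks}ds=\frac{J\cos(\pi k/J)}{J^2/4-k^2}.
\]
Parseval's identity gives Eq.~(\ref{profile}). The case $J<0$ follows by time reversal.
\end{proof}

An odd $J_z$ means $|J_z|/N=n+\frac12$. Theorem~\ref{two} thus proves, at large $\lambda$, the selection rule observed in Ref.~\cite{RHP}, and shows that $n$ is unbounded. The rule comes from Bose symmetry together with the Berry phase of the ring, through Eq.~(\ref{node}). It does not signal condensation into the orbital $j=n+\frac12$, since Eq.~(\ref{profile}) gives $\max_jO_j\to0$.

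At $\lambda=20$ and $\eta=\frac12$, Ref.~\cite{RHP} reports a jump from $J_z=0$ to $|J_z|=5$ near $g=0.07$, and $|J_z|=7$ at $g=0.26$. Our formulas give $g_c\approx0.17$, and $J_*\approx9$ at $g=0.26$. Only rough agreement can be expected when $\ln\lambda\approx3$. The two-boson ground state in the disk of Ref.~\cite{Xu} also has odd angular momentum, $|J_z|=11$.

\subsection{Arbitrary $N$}

\textbf{\emph{Weak coupling and fermionization.}} When $g\lambda^2$ is bounded, the whole low-lying spectrum is that of a one-dimensional gas. On symmetric antiperiodic functions, define
\begin{equation}
\mathfrak h=-\frac12\sum_a\partial_{\theta_a}^2+\kappa\sum_{a<b}\big[(1+\eta)\delta(\theta_{ab})+2\delta(\theta_{ab}-\pi)\big]+\gamma\sum_{a<b}W(\theta_{ab}).
\end{equation}
The delta functions are $2\pi$-periodic, and $\kappa=\infty$ means that $F$ vanishes on all walls. This is a Lieb--Liniger gas \cite{LL} with a second, antipodal contact. For $\eta=1$ the two contacts correspond to the two logarithmic channels found for the disk in Ref.~\cite{Xu}.

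\begin{theorem}\label{weak}
Let $g\lambda^2\to\gamma\in[0,\infty)$ and $g\lambda^2\ell/\pi\to\kappa\in[0,\infty]$. For every $k$, the $k$th eigenvalue of $\lambda^2H$ converges to that of $\mathfrak h$. For large $\lambda$, ground states have $|J_z|\le N/2$, and they have $J_z=0$ if $N$ is even and $\kappa=\infty$. If $\kappa=\infty$ and $\gamma=0$, then
\[
\lambda^2E\to\frac{N(N^2-1)}6+\begin{cases}0,&N\text{ even},\\ 1/(8N),&N\text{ odd}.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $F$ be a trigonometric polynomial, and put ${\bf r}=x\,{\bf n}(\alpha)/\lambda$. Stationary phase gives
\[
\cA=\frac{2\pi}x\Big[-ie^{2ix}(SF)(\alpha,\alpha)+ie^{-2ix}(SF)(\alpha+\pi,\alpha+\pi)+2(SF)(\alpha,\alpha+\pi)\Big]+O(x^{-2}).
\]
In $U$, the squares of the three terms produce $\int_1^\infty e^{-2x^2/\lambda^2}dx/x=\ell+O(1)$. All other terms are bounded. In a fixed sector $J$ we obtain
\begin{equation}
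\frac{U[F]}\ell=\frac1\pi\int_0^{2\pi}\big[(1+\eta)|F(\alpha,\alpha)|^2+2|F(\alpha,\alpha+\pi)|^2\big]d\alpha+O_J(\ell^{-1/2})\|F\|_{H^1}^2 .
\label{log}
\end{equation}
This holds for every $H^1$ function in the sector. To see this, subtract from $f_J$ a combination of $1$ and $\cos\theta$ for odd $J$, or a multiple of $\cos(\theta/2)$ for even $J$, so that the remainder vanishes at $0$ and $\pi$. By Eq.~(\ref{W}) and Hardy's inequality, the remainder has $U\le C\|F\|_{H^1}^2$.

Normalized states with bounded $\lambda^2H$ are bounded in $H^1$. A subsequence converges weakly in $H^1$, and strongly in $L^2$ and in its traces on the walls. The functions $F^\sharp$ have the same limit. Use Eqs.~(\ref{compare}) and (\ref{log}) in finitely many sectors, and then let their number grow. This gives the contact terms as a lower bound, or vanishing traces if $\kappa=\infty$. If $\gamma>0$, then $\kappa=\infty$, and Eq.~(\ref{Vlow}) gives the term $\gamma W$.

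For the upper bound we use form cores of $\mathfrak h$. If $\kappa<\infty$, take trigonometric polynomials and use Eq.~(\ref{log}). If $\kappa=\infty$, take $QF$ with $F$ smooth and supported off the walls, and use Eq.~(\ref{Vup}). The min-max principle gives convergence of the eigenvalues. Ground states converge along subsequences to ground states of $\mathfrak h$, so it suffices to prove the remaining claims for $\mathfrak h$.

Multiplication by $e^{\mp i\sum\theta_a}$ changes the energy by $N/2\mp J_z$. Thus $|J_z|\le N/2$. Separating the common rotation in the gradient, we also have
\begin{equation}
\mathfrak h[F]\ge\mathfrak h[|F|]+\frac{J_z^2}{2N}\|F\|^2 .
\label{dia}
\end{equation}
Let $N$ be even and $\kappa=\infty$. Then $|F|\prod_{a<b}{\rm sgn}\cos(\theta_{ab}/2)$ is symmetric, antiperiodic and rotation invariant. Its energy is $\mathfrak h[|F|]$, because the sign changes only on the walls. So Eq.~(\ref{dia}) forces $J_z=0$.

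Finally, let $\kappa=\infty$ and $\gamma=0$. As in Girardeau's mapping \cite{Gir}, $\prod_{a<b}|\sin\theta_{ab}|$ is the modulus of a Slater determinant, with momenta $1-N,3-N,\dots,N-1$. It is positive between the walls, so it is the Dirichlet ground state there, with energy $N(N^2-1)/6$. For odd $N$ we have $|J_z|\ge\frac12$, and Eq.~(\ref{dia}) adds at least $1/(8N)$. To attain this value, restrict the product to angles lying in a common interval of length less than $\pi$, multiply it by $e^{i\sum\theta_a/2N}$, and extend it antiperiodically.
\end{proof}

For $N=2$ and small $\kappa$, the first-order shifts are $\kappa(1+\eta)/\pi$ for $J_z=0$ and $\kappa(3+\eta)/2\pi$ for $J_z=\pm1$. They cross at $\eta=1$, in agreement with the weakest couplings of Ref.~\cite{RHP}. Theorem~\ref{weak} also shows that states with $|J_z|/N\ge\frac32$ cannot remain ground states when $\lambda\to\infty$ at fixed $g\lambda^2$.

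\textbf{\emph{Crystallization, pairing and saturation.}} For $g\lambda^2\to\infty$ the directions freeze. Each pair then either pays its share of $gW$ or becomes antipodal at the price $\Delta$.

\begin{theorem}\label{many}
Let $g\lambda^2\to\infty$. In parts (a)--(c), assume $g\ll\ell^{3/2}/\lambda$, so that $\Delta\sim\pi\sqrt\ell/(4\lambda)$.

(a) For every $N\ge2$,
\begin{equation}
E\sim\min_{0\le p\le N/2}\big(p\Delta+ge_p\big).
\label{main}
\end{equation}
Every weak limit of $|F|^2$ is supported on minimizers of Eq.~(\ref{ep}) with asymptotically optimal $p$. Moreover $\max_jO_j\to0$.

(b) If $N$ is even and $\liminf(p\Delta+ge_p)/(ge_0)>1$ for all $p\ge1$, then $J_z=0$ for all large $\lambda$.

(c) If $N\ge4$ is even and $g\gg\ell^{1/2}/\lambda$, the directions converge to a regular $N$-gon, up to rotation, and
\begin{equation}
E\sim ge_{N/2}=g\,\frac{(2+\eta)N}{2\pi}\sum_{k=1}^{N/2-1}\frac1{\sin(2\pi k/N)} .
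\label{polygon}
\end{equation}

(d) If $N\ge3$ and $\ell^{3/2}/\lambda\le g\le1$, then $E\asymp\ell^{3/2}/\lambda$. If $g\gg\ell^{3/2}/\lambda$, all momenta become parallel or antiparallel, and $\max_jO_j\to0$.
\end{theorem}

\begin{proof}
(a) Let $\Delta/g\to\tau\in[0,\infty]$. For finite $\tau$, Lemmas~\ref{upper} and \ref{lower} give
\[
\limsup E/g\le\min_p(\tau p+e_p)\le\int(\tau p+\cW)\,d\mu\le\liminf E/g .
\]
This proves Eq.~(\ref{main}) and the statement on $\mu$, unless the minimum is zero. That happens only for $N=2$ and $\tau=0$, which is covered by Theorem~\ref{two}(b). For $\tau=\infty$, the bound $T\le Cg$ forces $\int p\,d\mu=0$, and the same argument applies with $p=0$.

On the support of $\mu$, the angle $\theta_{12}$ takes finitely many values. So, up to $o(1)$ in norm, $F$ is supported on a set whose $\theta_1$-sections have arbitrarily small length $m$. By the Cauchy--Schwarz inequality, $O_j/N\le m/2\pi+o(1)$ uniformly in $j$.

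(b) We need the energy to accuracy $o(\lambda^{-2})$. Let $H_W=T+g\sum_{a<b}W(\theta_{ab})$, with Dirichlet conditions on the walls, and let $E_W$ and $\Phi$ be its ground energy and a ground state. A packet of width $(g\lambda^2)^{-1/4}$ at a minimizer gives $E_W\le ge_0+C\sqrt g/\lambda$. Hence $T[\Phi]\le C\sqrt g/\lambda\le C\ell\lambda^{-3/2}$, and $\Phi$ concentrates on the minimizers with $p=0$. By (a), the ground state $F$ of $H$ does too.

Fix a smooth, symmetric, rotation invariant $0\le\zeta\le1$ that equals one near these minimizers and vanishes near the walls. If $\Psi$ concentrates on the minimizers, the localization identity gives
\begin{equation}
{\rm Re}\langle\zeta^2\Psi,T\Psi\rangle=T[\zeta\Psi]-\frac1{2\lambda^2}\int|\nabla\zeta|^2|\Psi|^2=T[\zeta\Psi]+o(\lambda^{-2}).
\label{ims}
\end{equation}
Thus $H_W[\zeta\Phi]=E_W\|\zeta\Phi\|^2+o(\lambda^{-2})$. Use $Q\zeta\Phi$ as a trial state for $H$. The errors from Lemma~\ref{single}, Eq.~(\ref{Vup}) and the normalization are $O(\ell^3\lambda^{-9/4})$. Therefore $E\le E_W+o(\lambda^{-2})$.

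Conversely, put $\Psi=QF$ and $t=T[\zeta\Psi]$. Note that $\|\zeta\Psi\|\to1$ and $T[\zeta^2\Psi]\le Ct$. Take the scalar product of $HF=EF$ with $Q\zeta^2\Psi$. The multiplier $Q$ commutes with the one-body part, to which we apply Eq.~(\ref{ims}). To the interaction we apply Lemma~\ref{away}, with $F_1=\zeta^2\Psi$ and $F_2=F$. Replacing $F$ by $\Psi$ in the resulting integral costs $O(t^{1/2}T[F]^{1/2})$, as in the proof of that lemma. With Eq.~(\ref{apriori}), we find
\[
H_W[\zeta\Psi]=E\|\zeta\Psi\|^2+o(\lambda^{-2})+O(\ell^3\lambda^{-3/2}t^{1/2}).
\]
The left side is at least $t+ge_0\|\zeta\Psi\|^2$. So $t\le C\ell\lambda^{-3/2}$, and the last error is $o(\lambda^{-2})$. By Eq.~(\ref{dia}) and the sign factor following it, the left side is also at least $[E_W+J_z^2/(2N\lambda^2)]\|\zeta\Psi\|^2$. Hence the integer $J_z$ tends to zero.

(c) By (a), it suffices to show that the regular $N$-gon is the only minimizer of $\cW$ among configurations with any number of antipodal pairs. Write
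\[
W=\frac1{\pi|\sin\theta|}+\frac\eta{2\pi}\Big|\cot\frac\theta2\Big| .
\]
The second term is convex on $(0,2\pi)$ and vanishes for antipodal pairs. Jensen's inequality, applied to the gaps between $k$th neighbors for each $k$, shows that the regular polygon minimizes its sum.

For the first term we adapt the linear programming method of Yudin, Cohn and Kumar \cite{CK} to doubly occupied points. We have $1/|\sin\theta|=\frac2\pi\int_0^\infty ds/(s^2+\sin^2\theta)$. It is therefore enough to treat
\[
P(z)=\frac1{r+r^{-1}-z-z^{-1}},\qquad z=e^{2i\theta},\quad 0<r<1 .
\]
Put $n=N/2$ and ${\cal D}(z)=\sum_{|k|<n}(n-|k|)z^k$. On the unit circle, ${\cal D}$ is nonnegative and vanishes exactly at the $n$th roots of unity other than $1$. The function
\[
Y(z)=P(z)\Big[1-\frac{{\cal D}(z)}{{\cal D}(r)}\Big]=\frac1{{\cal D}(r)}\sum_{k=1}^{n-1}(n-k)r^{1-k}\Big|\sum_{l=0}^{k-1}(rz)^l\Big|^2
\]
satisfies $Y\le P$ and $Y(1)>0$. It has degree less than $n$ and nonnegative Fourier coefficients $Y_k$. With $z_a=e^{2i\theta_a}$,
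\[
\sum_{a,b:\,z_a\ne z_b}P(z_a/z_b)\ \ge\ \sum_kY_k\Big|\sum_az_a^k\Big|^2-(N+2p)Y(1)\ \ge\ N^2Y_0-2NY(1).
\]
Equality holds if and only if $p=n$ and all ratios $z_a/z_b$ are $n$th roots of unity. This is the regular $N$-gon. Its energy follows from $W(\theta)+W(\theta+\pi)=(2+\eta)/(\pi|\sin\theta|)$.

(d) The upper bound is Lemma~\ref{upper}(b). Suppose that $E\ll\ell^{3/2}/\lambda$ along a sequence. Then $V[F]\to0$, and Lemma~\ref{lower} yields a configuration of distinct angles in which every pair is antipodal. This is impossible for $N\ge3$. If $g\gg\ell^{3/2}/\lambda$, then $V[F]\to0$ by Eq.~(\ref{apriori}), and Eq.~(\ref{Vlow}) confines every $\theta_{ab}$ to $\{0,\pi\}$ in the limit. The bound on $O_j$ follows as in (a).
\end{proof}

Taken together, Theorems~\ref{weak} and \ref{many} show that for every even $N$ the ground state has $J_z=0$ from the onset of fermionization up to the first pairing threshold. This extends to all even $N$, at large $\lambda$, the behavior seen for $N=8$ in Ref.~\cite{RHP}. They also show that this unpaired regime ends. Since $e_{N/2}<e_0$, Eq.~(\ref{main}) has a first kink at
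\[
g\sim\frac{\pi\sqrt{\ln\lambda}}{4\lambda}\ \min_{p:\,e_p<e_0}\frac p{e_0-e_p},
\]
where the number of counter-propagating pairs jumps.

\section{Conclusions}
\label{concl}

We have derived the large-$\lambda$ phase diagram of trapped Rashba bosons in the LLL for every fixed particle number. The strongly correlated region contains a fermionized gas, a crystal of momentum directions, crystals of counter-propagating pairs, and a collinear state. Equation~(\ref{main}) gives the leading energy of all the crystals and locates the transitions between them. For two bosons we obtained the critical coupling, the parity and size of the angular momentum, and the occupation profile. At fixed $g>0$, the energy is of order $(\ln\lambda)^{1/2}/\lambda$ for two bosons and of order $(\ln\lambda)^{3/2}/\lambda$ for three or more.

Our results concern the LLL Hamiltonian, and they are not uniform in $N$. For $N\ge3$ we have not determined the constant in the saturated energy, or the total angular momentum once pairs have formed. The latter depends on the relative signs of the pair angular momenta, which the leading energy does not fix.

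\end{document}
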